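\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[A short derivation of the theory for rods with voids]{A short derivation of the effective theory for thin\\ nonlinearly elastic rods with voids}
\author{Claude}
\date{Autonomous unpublished manuscript}

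\begin{abstract}
We give a short proof of the compactness and $\Gamma$-convergence theorems of Friedrich, Kreutz, and Zemas for thin three-dimensional nonlinearly elastic rods with material voids. The limit is a bending-torsion energy with additional terms counting void endpoints, cracks, and kinks. The proof makes no use of the curvature regularization in the original model, so the theorems hold for every nonnegative weight of this term, including zero. The main observation is that Lipschitz truncation gives a rigidity estimate in $SBV$ whose error is superlinear in the area of the jump set. Along a rod such errors can only concentrate at points, and these points are treated by slicing.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The bending theories of thin elastic bodies can be obtained from three-dimensional nonlinear elasticity by $\Gamma$-convergence. This was shown for plates by {\sc Friesecke, James}, and {\sc M\"uller} \cite{FJM} and for rods by {\sc Mora} and {\sc M\"uller} \cite{MM}. Both derivations rest on the geometric rigidity estimate of \cite{FJM}. Its constant depends on the domain, which is an obstacle as soon as the body can develop cracks or voids of unknown shape.

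Several ways around this obstacle have been found. For planar brittle beams, {\sc Schmidt} \cite{Schmidt} used the two-dimensional piecewise rigidity estimate of \cite{FS}. For plates with voids, {\sc Santilli} and {\sc Schmidt} \cite{SS} restricted the geometry of the voids. {\sc Friedrich, Kreutz}, and {\sc Zemas} treated rods \cite{FKZ} and then plates \cite{FKZplates} with general voids. They penalize the curvature of the void boundary, which makes their rigidity estimate in variable domains \cite{FKZrig} applicable.

The subject of this paper is the result of \cite{FKZ}. A rod $\Omega_h$ of length $L$ and thickness $h$, with void $E$ and deformation $v$, is assigned the energy
\begin{equation}\label{eq:F}
\F^h(v,E):=\int_{\Omega_h\setminus\overline E}W(\nabla v)\dd x+h^2\H^2(\partial E\cap\Omega_h)+h^2\kappa_h\int_{\partial E\cap\Omega_h}|\bm A|^2\dd\H^2\,,
\end{equation}
where $\bm A$ is the second fundamental form of $\partial E\cap\Omega_h$. Under the condition $\kappa_hh^{-52/25}\to+\infty$, it is proved in \cite{FKZ} that $h^{-4}\F^h$ $\Gamma$-converges to
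\begin{equation}\label{eq:E0}
\E^0(y,R,I):=\frac12\int_{(0,L)\setminus I}\Q_2(R^TR')\dd t+\H^0\big(\partial I\cap(0,L)\big)+2\H^0\big((J_y\cup J_R)\setminus\partial I\big)\,.
\end{equation}
Here $y$ is the deformed midline, $R$ is the frame attached to it, and $I\subset(0,L)$ is the limiting void. The proof in \cite{FKZ} thickens the voids, applies \cite{FKZrig}, and sharpens the resulting bounds with the Korn inequality for functions with small jump set \cite{CCS}. It also classifies the pieces of the rod by means of isoperimetric inequalities on long cuboids, and glues local Sobolev replacements together.

We give a proof in which none of these steps occurs. The deformations and the voids are left as they are, and the last term in \eqref{eq:F} is simply dropped in the lower bound. The result therefore holds for arbitrary $\kappa_h\ge0$. Apart from textbook facts on $BV$ functions, we use two results from the literature: the rigidity estimate for \emph{Sobolev} maps in the form given in \cite{CDM}, and the qualitative Liouville theorem of \cite{CGP} for $SBV$ maps with \emph{zero} elastic energy.

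\subsection{Organization of the paper and proof strategy}
Section~\ref{sec:model} contains the model and the main results, Theorems~\ref{thm:cpt} and~\ref{thm:gamma}. Section~\ref{sec:block} contains two estimates on a block of unit size. If a map $u$ on this block has elastic energy $\eps$ and a jump set of area $p$, then Proposition~\ref{prop:rig} provides a rotation $R$ with
\begin{equation}\label{eq:key}
\|\nabla u-R\|_{L^1}\le C\big(\eps^{1/2}+p^{5/4}\big)\,,
\end{equation}
and it bounds the curl of $\nabla u$ by $C(\eps+p^{5/4})$. The reason is that $u$ agrees with a Lipschitz map outside a set of volume $C(\eps+p^{3/2})$. Proposition~\ref{prop:fiber} says that, when $\eps\to0$, the gradient becomes constant along line segments that avoid the jump set.

Unlike the estimates used in \cite{FKZ}, the bound \eqref{eq:key} does not vanish with $\eps$. What matters is that the exponent of $p$ exceeds one. In Section~\ref{sec:cpt} we cover the rod by about $L/h$ blocks, whose normalized jump areas $p_i$ have a bounded sum. The errors $p_i^{5/4}$ then accumulate to a purely atomic measure, which has no effect on the bending energy. Moreover, if less than two cross sections' worth of surface concentrates at a point outside the limiting void, then a positive fraction of the longitudinal fibers remains intact there, and neither $y$ nor $R$ can jump. This gives compactness, and the $\Gamma$-liminf inequality in Section~\ref{sec:liminf} follows by Taylor expansion. Recovery sequences are constructed in Section~\ref{sec:limsup}.

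Several ingredients are adapted from earlier work. Lipschitz truncation in $SBV$ goes back to \cite{Amb}, see also \cite{AFP}, and the comparison of medians is that of \cite{DCL}. Superlinear volume bounds for exceptional sets appear in \cite{CFI,CCS}. A bound on the curl of $\nabla u$ which is linear in $p$ is used in \cite{CGP}. The passage from a superlinear bound to an atomic measure is familiar from concentration-compactness \cite{Lions}. Subtracting piecewise constant functions chosen by the coarea formula is a standard device, cf.\ \cite{Fri}, and so is slicing to obtain the factor $2$, cf.\ \cite{BCS}. The identification of the strain and the linearization follow \cite{FJM,MM}, and the recovery sequence is essentially that of \cite{MM,FKZ}.

\subsection{Notation}
We set $S:=(-\frac12,\frac12)^2$. For $x\in\R^3$ we write $x=(x_1,x')$ and $\hat x:=(0,x_2,x_3)^T$. The Lebesgue measure of a set $A$ is $|A|$, and $e_1,e_2,e_3$ is the canonical basis. For $BV$ and $SBV$ functions we follow \cite{AFP}. In particular, $Du$ is the distributional derivative, $J_u$ is the jump set, and $\partial^*A$ is the essential boundary of $A$. The symbols $\nabla u$, $\partial_ju$, and $u'$ refer to the approximate gradient. The space $SBV^2$ consists of the $SBV$ functions with $\nabla u\in L^2$ and a jump set of finite measure. By $P\text{-}W^{k,2}$ we denote the functions on $(0,L)$ which are $W^{k,2}$ on each interval of some finite partition. A set $I\subset(0,L)$ of finite perimeter is identified with a finite union of open intervals with disjoint closures, and $V_I:=I\times S$. Functions of $x_1$ are also regarded as functions of $x$.

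\section{The model and the main results}\label{sec:model}

\textbf{Model in the reference domain:}
Let $\Omega_h:=(0,L)\times hS$ and fix a large constant $M$. By ``large'' we mean $M>L$, so that the undeformed rod is admissible for small $h$. A pair $(v,E)$ is admissible if $E\subset\Omega_h$ is open, $\partial E\cap\Omega_h$ is a $C^2$-surface, and
$$v\in W^{1,2}(\Omega_h\setminus\overline E;\R^3)\,,\qquad v=\mathrm{id}\ \text{ on }E\,,\qquad\|v\|_{L^\infty(\Omega_h)}\le M\,.$$
Its energy is \eqref{eq:F}, with any choice of $\kappa_h\ge0$. The density $W\colon\R^{3\times3}\to[0,\infty)$ is continuous, vanishes exactly on $SO(3)$, and is $C^2$ near $SO(3)$. For some $c>0$ it satisfies
\begin{equation}\label{eq:W}
W(RF)=W(F)\,,\qquad W(F)\ge c\dist^2(F,SO(3))\qquad\text{for all }R\in SO(3),\ F\in\R^{3\times3}\,.
\end{equation}

\textbf{Rescaling of the model:}
Let $\Omega:=\Omega_1$ and $T_h:=\mathrm{diag}(1,h,h)$. To an admissible pair $(v,E)$ we associate $y:=v\circ T_h$ and $V:=T_h^{-1}E$, and we denote the set of these pairs $(y,V)$ by $\hat{\mathcal A}_h$. We put
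$$\E^h(y,V):=h^{-4}\F^h(v,E)\,,\qquad\nabla_hy:=\big(\partial_1y\,\big|\,h^{-1}\partial_2y\,\big|\,h^{-1}\partial_3y\big)\,.$$
Note that $\nabla_hy=\Id$ on $V$.

\textbf{Limiting model:}
The class $\mathcal A$ consists of the triples $(y,R,I)$ such that $I\subset(0,L)$ has finite perimeter,
$$y\in P\text{-}W^{2,2}((0,L);\R^3)\,,\qquad R\in P\text{-}W^{1,2}((0,L);SO(3))\,,\qquad y'=Re_1\,,\qquad\|y\|_{L^\infty}\le M\,,$$
and $y(t)=te_1$, $R(t)=\Id$ for $t\in I$. In the notation of \cite{FKZ}, $R=(y'|\,d_2|\,d_3)$. The energy $\E^0$ is defined on $\mathcal A$ by \eqref{eq:E0}, where $\Q_3(G):=D^2W(\Id)[G,G]\ge0$ and, for skew-symmetric $A$,
\begin{equation}\label{eq:Q2}
\Q_2(A):=\min_{\alpha\in W^{1,2}(S;\R^3)}\int_S\Q_3\big(A\hat x\,\big|\,\partial_2\alpha\,\big|\,\partial_3\alpha\big)\dd x'\,.
\end{equation}

\textbf{Main results:}
Throughout, $h$ runs through an arbitrary sequence tending to zero.

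\begin{theorem}[Compactness]\label{thm:cpt}
Let $(y_h,V_h)\in\hat{\mathcal A}_h$ satisfy $\sup_h\E^h(y_h,V_h)<+\infty$. Then there is $(y,R,I)\in\mathcal A$ such that, along a subsequence,
\begin{equation}\label{eq:tau}
\begin{split}
\mathrm{(i)}\quad&\chi_{V_h}\to\chi_{V_I}\ \text{ in }L^1(\Omega)\,,\\
\mathrm{(ii)}\quad&y_h\to y\ \text{ in }L^1(\Omega;\R^3)\,,\\
\mathrm{(iii)}\quad&\chi_{\Omega\setminus V_h}\nabla_hy_h\rightharpoonup\chi_{\Omega\setminus V_I}R\ \text{ weakly in }L^2(\Omega;\R^{3\times3})\,.
\end{split}
\end{equation}
\end{theorem}

\begin{definition}
We write $(y_h,V_h)\overset{\tau}{\to}(y,R,I)$ if \eqref{eq:tau} holds.
\end{definition}

\begin{theorem}[$\Gamma$-convergence]\label{thm:gamma}
Let $(y,R,I)\in\mathcal A$.

\noindent{\rm(i)} If $(y_h,V_h)\in\hat{\mathcal A}_h$ and $(y_h,V_h)\overset{\tau}{\to}(y,R,I)$, then
$$\E^0(y,R,I)\le\liminf_{h\to0}\E^h(y_h,V_h)\,.$$
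{\rm(ii)} There are $(y_h,V_h)\in\hat{\mathcal A}_h$ with $(y_h,V_h)\overset{\tau}{\to}(y,R,I)$ and
$$\limsup_{h\to0}\E^h(y_h,V_h)\le\E^0(y,R,I)\,.$$
\end{theorem}

For $\kappa_hh^{-52/25}\to+\infty$ these are \cite[Theorems 2.1 and 2.3]{FKZ}.

\section{Blockwise estimates for deformation gradients}\label{sec:block}

Let $B:=(-1,1)\times S$, and let $D$ be either $B$ or the unit cube. For $u\in SBV^2(D;\R^3)$ we abbreviate
$$\eps(u):=\int_D\dist^2(\nabla u,SO(3))\dd x\,,\qquad p(u):=\H^2(J_u)\,.$$
The following two propositions are all that the later sections use from this one.

\begin{proposition}[Rigidity with a superlinear error]\label{prop:rig}
There is a universal constant $C$ such that the following holds for every $u\in SBV^2(D;\R^3)$, with $\eps:=\eps(u)$ and $p:=p(u)$.

\noindent{\rm(i)} There are $R\in SO(3)$ and matrix fields $F,Z$ with
$$\nabla u=R+F+Z\,,\qquad\|F\|_{L^2(D)}^2\le C\eps\,,\qquad\|Z\|_{L^1(D)}\le C\min\{p,p^{5/4}\}\,.$$
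{\rm(ii)} For every Lipschitz function $\varphi$ vanishing on $\partial D$ and all $j,k\in\{1,2,3\}$,
$$\Big|\int_D\big(\partial_ju\,\partial_k\varphi-\partial_ku\,\partial_j\varphi\big)\dd x\Big|\le C\|\nabla\varphi\|_{L^\infty}\big(\eps+p^{5/4}\big)\,.$$
\end{proposition}

\begin{proposition}[Intact fibers]\label{prop:fiber}
Let $u_n\in SBV^2(B;\R^3)\cap L^\infty(B;\R^3)$ satisfy $\eps(u_n)\to0$ and $\sup_np(u_n)<+\infty$. Let $\Gamma_n\subset S$ be open sets such that $u_n\in W^{1,2}((-1,1)\times\Gamma_n;\R^3)$. Then
$$\int_{(-1,0)\times\Gamma_n}|\nabla u_n(x+e_1)-\nabla u_n(x)|\dd x\to0\,.$$
\end{proposition}

\subsection{Rigidity results}
We first state the two external results. The first one is \cite[Theorem 1.1]{CDM} for the exponents $6/5$ and $2$. The second one is the main result of \cite{CGP}.

\begin{theorem}[Rigidity of Sobolev maps]\label{thm:CDM}
Let $w\in W^{1,1}(D;\R^3)$ satisfy $\dist(\nabla w,SO(3))\le g_1+g_2$ with $g_1,g_2\ge0$. Then $\nabla w=R+F+Z$, where $R\in SO(3)$, $\|F\|_{L^2}\le C\|g_1\|_{L^2}$, and $\|Z\|_{L^{6/5}}\le C\|g_2\|_{L^{6/5}}$.
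\end{theorem}

\begin{theorem}[Liouville theorem in $SBV$]\label{thm:CGP}
Let $u\in SBV(B;\R^3)$ satisfy $\H^2(J_u)<+\infty$ and $\nabla u\in SO(3)$ a.e. Then there is an at most countable partition $(P_j)_j$ of $B$ with $\sum_j\H^2(\partial^*P_j\cap B)<+\infty$, and there are $R_j\in SO(3)$ and $b_j\in\R^3$, such that $u(x)=R_jx+b_j$ a.e.\ in $P_j$.
\end{theorem}

We also recall two standard facts. By \emph{Ambrosio's compactness theorem} \cite[Theorems 4.7 and 4.8]{AFP}, a sequence in $SBV^2$ for which $\|u_n\|_{L^\infty}+\|\nabla u_n\|_{L^2}+\H^2(J_{u_n})$ is bounded has a subsequence with $u_n\to u\in SBV^2$ in $L^1$ and $\nabla u_n\rightharpoonup\nabla u$ in $L^2$. By the \emph{coarea formula} \cite[Theorem 3.40]{AFP}, each component $f$ of a map $u\in SBV^2(D;\R^3)$ satisfies
\begin{equation}\label{eq:coarea}
\int_\R\H^2\big((\partial^*\{f>s\}\cap A)\setminus J_u\big)\dd s=\int_A|\nabla f|\dd x\qquad\text{for all open }A\subset D\,.
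\end{equation}

\subsection{Lipschitz truncation}

\begin{lemma}\label{lem:lip}
For $u\in SBV^2(D;\R^3)$ there are sets $\omega_1,\omega_2\subset D$ and a Lipschitz map $w\colon D\to\R^3$ such that, with a universal constant $C$,
$$|\nabla w|\le C\,,\qquad w=u\ \text{ a.e.\ in }D\setminus(\omega_1\cup\omega_2)\,,\qquad|\omega_1|\le C\eps(u)\,,\qquad|\omega_2|\le Cp(u)^{3/2}\,.$$
\end{lemma}

\begin{proof}
For $x\in D$ and $0<r\le4$ let $Q_r(x):=D\cap(x+(-r,r)^3)$. This is a cuboid with side lengths between $r/4$ and $2r$. The relative isoperimetric inequality thus gives a universal $\theta>0$ such that, for $A\subset Q_r(x)$,
\begin{equation}\label{eq:iso}
\min\{|A|,|Q_r(x)\setminus A|\}\ge\tfrac12(r/8)^3\quad\Longrightarrow\quad\H^2(\partial^*A\cap Q_r(x))\ge2\theta r^2\,.
\end{equation}
Define the open sets
\begin{align*}
\omega_1&:=\Big\{x\in D\colon\int_{Q_r(x)}\dist^2(\nabla u,SO(3))\dd z>r^3\text{ for some }r\le4\Big\}\,,\\
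\omega_2&:=\big\{x\in D\colon\H^2(J_u\cap Q_r(x))>\theta r^2\text{ for some }r\le4\big\}\,.
\end{align*}
Vitali's covering lemma gives $|\omega_1|\le C\eps(u)$. It also gives disjoint cuboids $Q_{r_j}(x_j)$, each satisfying the inequality in the definition of $\omega_2$, such that
$$|\omega_2|\le C\sum\nolimits_jr_j^3\le C\Big(\sum\nolimits_jr_j^2\Big)^{3/2}\le Cp(u)^{3/2}\,.$$

Let $f$ be a component of $u$, let $x\in D\setminus(\omega_1\cup\omega_2)$, and let $r\le4$. Suppose that $m_1<m_2$ are medians of $f$ on two subsets of $Q_r(x)$, each of volume at least $(r/8)^3$. For $s\in(m_1,m_2)$, the set $\{f>s\}\cap Q_r(x)$ satisfies the hypothesis of \eqref{eq:iso}. Since $x\notin\omega_2$, a part of its relative boundary of area at least $\theta r^2$ lies outside $J_u$. From \eqref{eq:coarea} and $x\notin\omega_1$ we get
$$\theta r^2(m_2-m_1)\le\int_{Q_r(x)}|\nabla f|\dd z\le Cr^3\,.$$
Hence any two such medians differ by at most $Cr$.

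Let $m(x,r)$ be a median of $f$ on $Q_r(x)$. We have shown that $|m(x,r)-m(x,r/2)|\le Cr$. If $x$ is a Lebesgue point of $f$, then $m(x,r)\to f(x)$ as $r\to0$, and summing over dyadic radii gives $|m(x,r)-f(x)|\le Cr$. Let $z\notin\omega_1\cup\omega_2$ be another Lebesgue point and take $r:=|x-z|_\infty\le2$. Both $Q_r(x)$ and $Q_r(z)$ lie in $Q_{2r}(x)$ and have volume at least $(2r/8)^3$, so $|m(x,r)-m(z,r)|\le Cr$. Altogether, $|f(x)-f(z)|\le C|x-z|$. We obtain $w$ by Lipschitz extension of each component.
\end{proof}

\subsection{Proofs of the propositions}

\begin{proof}[Proof of Proposition~\ref{prop:rig}]
Take $w,\omega_1,\omega_2$ from Lemma~\ref{lem:lip}, and set $\omega:=\omega_1\cup\omega_2$ and $d:=\dist(\nabla u,SO(3))$. Since $\nabla w=\nabla u$ a.e.\ outside $\omega$, we have
\begin{equation}\label{eq:uw}
|\nabla u-\nabla w|\le(d+C)\chi_\omega\,.
\end{equation}
Thus both $\dist(\nabla w,SO(3))$ and $|\nabla u-\nabla w|$ are bounded by $g_1+g_2$, where $g_1:=d+C\chi_{\omega_1}$ and $g_2:=C\chi_{\omega_2}$. These functions satisfy
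$$\|g_1\|_{L^2}^2\le C\eps\,,\qquad\|g_2\|_{L^{6/5}}\le C|\omega_2|^{5/6}\le C\min\{1,p^{5/4}\}\le C\min\{p,p^{5/4}\}\,.$$
Theorem~\ref{thm:CDM} yields $\nabla w=R+\tilde F+\tilde Z$, whence $|\nabla u-R|\le(g_1+|\tilde F|)+(g_2+|\tilde Z|)$. Splitting $\nabla u-R$ pointwise in proportion to these two summands proves (i).

The integral in (ii) vanishes if $u$ is replaced by $w$. By \eqref{eq:uw} and $|\omega_2|\le C\min\{1,p^{3/2}\}$,
$$\|\nabla u-\nabla w\|_{L^1}\le\int_\omega(d^2+C)\dd x\le C(\eps+p^{5/4})\,,$$
and (ii) follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fiber}]
It suffices to show that every subsequence has a further subsequence along which the assertion holds.

\emph{Step 1: Compactness of the gradients.} Divide $B$ into cubes $Q$ of side $r=1/m$, $m\in\mathbb N$. After scaling, Proposition~\ref{prop:rig}(i) gives rotations $R_{n,Q}$ with
$$\int_Q|\nabla u_n-R_{n,Q}|\dd x\le Cr^{3/2}\|\dist(\nabla u_n,SO(3))\|_{L^2(Q)}+Cr\H^2(J_{u_n}\cap Q)\,.$$
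The sum over all $Q$ is at most $C\eps(u_n)^{1/2}+Crp(u_n)$. So, for large $n$, $\nabla u_n$ lies within $L^1$-distance $Cr$ of the compact set of $SO(3)$-valued maps which are constant on each $Q$. As $r$ is arbitrary, $(\nabla u_n)_n$ is relatively compact in $L^1$.

\emph{Step 2: Reduction modulo $\Z^3$.} Let $f$ be a component of $u_n$. By \eqref{eq:coarea} there is $s\in(0,1)$ such that the sets $\{f>m+s\}$, $m\in\Z$, have finite perimeter in $B$ and
$$\sum_{m\in\Z}\H^2\big((\partial^*\{f>m+s\}\cap B)\setminus J_{u_n}\big)\le\int_B|\nabla f|\dd x\le C\,.$$
On each of the sets $\{m+s<f\le m+1+s\}$ we subtract $m$ from $f$. Doing this for all components, we obtain $\tilde u_n\in SBV^2(B;[0,2]^3)$ with
$$\tilde u_n-u_n\in\Z^3\ \text{ a.e.}\,,\qquad\nabla\tilde u_n=\nabla u_n\,,\qquad\H^2(J_{\tilde u_n})\le C\,.$$
By Ambrosio's theorem and Step 1, a subsequence satisfies $\tilde u_n\to u$ and $\nabla u_n\to\nabla u$ in $L^1$ for some $u\in SBV^2(B;\R^3)$. In particular, $\nabla u\in SO(3)$ a.e. Let $P_j,R_j,b_j$ be given by Theorem~\ref{thm:CGP}.

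\emph{Step 3: Slicing.} Along a further subsequence, the two convergences hold in $L^1(-1,1)$ on almost every fiber $(-1,1)\times\{x'\}$. The perimeters of the $P_j$ are summable, so by slicing \cite[Theorem 3.103]{AFP} almost every fiber splits, up to a null set, into finitely many intervals, each contained in some $P_j$. If $R_i\neq R_j$, then $R_i-R_j$ has rank two. Hence
$$\Sigma:=\bigcup_{R_i\neq R_j}\big\{x\in\R^3\colon(R_i-R_j)x+b_i-b_j\in\Z^3\big\}$$
is contained in countably many lines, and almost every fiber avoids $\Sigma$. Finally, for every $n$ and a.e.\ $x'\in\Gamma_n$ we have $u_n(\cdot,x')\in W^{1,1}$, with derivative $\partial_1u_n(\cdot,x')$.

Consider $x'$ outside the null sets just listed which belongs to infinitely many $\Gamma_n$. For these $n$ and each $k$, the function $\exp(2\pi\mathrm i\,\tilde u_n^k)=\exp(2\pi\mathrm i\,u_n^k)$ is $W^{1,1}$ on the fiber, with derivative $2\pi\mathrm i\,\partial_1u_n^k\exp(2\pi\mathrm i\,\tilde u_n^k)$. These functions and their derivatives converge in $L^1(-1,1)$. Therefore $\exp(2\pi\mathrm i\,u^k)$ is continuous on the fiber, that is, all jumps of $u(\cdot,x')$ lie in $\Z^3$. Since the fiber avoids $\Sigma$, adjacent intervals carry the same rotation. Thus $\nabla u(\cdot,x')$ is constant.

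We have shown that $g(x'):=\int_{-1}^0|\nabla u(x+e_1)-\nabla u(x)|\dd x_1$ satisfies $g\chi_{\Gamma_n}\to0$ a.e.\ in $S$. Dominated convergence and the convergence $\nabla u_n\to\nabla u$ in $L^1$ conclude the proof.
\end{proof}

\section{Compactness}\label{sec:cpt}

In this section we fix a sequence $(y_h,V_h)\in\hat{\mathcal A}_h$ with bounded energy, and we pass to subsequences without relabeling. Constants may depend on $L$, $M$, $W$, and the energy bound. Let $E_h:=T_hV_h$ and let $\nu$ be a unit normal to $\partial V_h$. We record the distribution of the surface energy along the rod by the measures
\begin{equation}\label{eq:mu}
\mu_h(U):=h^{-2}\H^2\big(\partial E_h\cap(U\times hS)\big)=\int_{\partial V_h\cap(U\times S)}\big|(\nu_1,h^{-1}\nu_2,h^{-1}\nu_3)\big|\dd\H^2\,,\qquad U\subset(0,L)\,.
\end{equation}
Dropping the curvature term, we have
\begin{equation}\label{eq:bound}
h^{-2}\int_\Omega W(\nabla_hy_h)\dd x+\mu_h((0,L))\le\E^h(y_h,V_h)\le C\,.
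\end{equation}
By \cite[Proposition 4.4]{AFP}, $y_h\in SBV^2(\Omega;\R^3)$, and $J_{y_h}\subset\partial V_h$ up to an $\H^2$-null set.

Let $N:=\lfloor L/h\rfloor$. For $i=1,\dots,N-1$ we define the blow-ups
$$u_i(x):=h^{-1}y_h\big(h(i+x_1),x'\big)\,,\quad x\in B\,,\qquad\text{so that}\qquad\nabla u_i(x)=\nabla_hy_h\big(h(i+x_1),x'\big)\,.$$
We set $\eps_i:=\eps(u_i)$ and $p_i:=\mu_h\big(((i-1)h,(i+1)h)\big)\ge p(u_i)$. By \eqref{eq:W} and \eqref{eq:bound},
\begin{equation}\label{eq:sums}
\sum\nolimits_i\eps_i\le Ch\,,\qquad\sum\nolimits_ip_i\le C\,,\qquad\text{and hence}\qquad\sum\nolimits_i\big(\eps_i^{1/2}+p_i^{5/4}\big)\le C\,.
\end{equation}
Proposition~\ref{prop:rig}(i) gives decompositions $\nabla u_i=R_i+F_i+Z_i$. In particular,
\begin{equation}\label{eq:L1}
\|\nabla u_i-R_i\|_{L^1(B)}\le C\big(\eps_i^{1/2}+p_i^{5/4}\big)\,.
\end{equation}
On the slab $\Omega^i:=((i-1)h,ih)\times S$ we put $R_h:=R_i$ and $F_h(x):=h^{-1}F_i(x_1/h-i,x')$. On the rest of $\Omega$, which has volume less than $2h$, we put $R_h:=\Id$ and $F_h:=0$. Defining $Z_h$ by
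\begin{equation}\label{eq:dec}
\nabla_hy_h=R_h+h(F_h+Z_h)\quad\text{in }\Omega\,,
\end{equation}
we obtain
\begin{equation}\label{eq:FZ}
\int_{\Omega^i}|F_h|^2\dd x\le Ch^{-1}\eps_i\,,\qquad\int_{\Omega^i}|Z_h|\dd x\le Cp_i^{5/4}\,.
\end{equation}

\begin{lemma}[Existence of limits]\label{lem:limits}
There are a set $I\subset(0,L)$ of finite perimeter, $y\in SBV^2((0,L);\R^3)$, $R\in BV((0,L);SO(3))$, $F\in L^2(\Omega;\R^{3\times3})$, and a finite measure $\mu$ on $(0,L)$ such that, along a subsequence, \eqref{eq:tau} holds and
$$\mu_h\overset{*}{\rightharpoonup}\mu\,,\qquad R_h\to R\text{ and }\nabla_hy_h\to R\text{ in }L^2\,,\qquad F_h\rightharpoonup F\text{ in }L^2\,,\qquad Z_h\to0\text{ in measure}\,.$$
Moreover, $\|y\|_{L^\infty}\le M$ and $y'=Re_1$, and on $I$ we have $y(t)=te_1$ and $R=\Id$.
\end{lemma}

\begin{proof}
The measures $\mu_h$ are bounded by \eqref{eq:bound}. By \eqref{eq:sums} and \eqref{eq:FZ}, $F_h$ is bounded in $L^2$, and H\"older's inequality gives
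$$\sum\nolimits_i\int_{\Omega^i}|Z_h|^{4/5}\dd x\le Ch^{1/5}\sum\nolimits_ip_i\to0\,.$$
Thus $Z_h\to0$ in measure. Consecutive blocks overlap in a unit cube, so \eqref{eq:L1} and \eqref{eq:sums} yield $\sum_i|R_{i+1}-R_i|\le C$. Hence $R_h$ is bounded in $BV(0,L)$ and converges in $L^2$ to some $R\in BV((0,L);SO(3))$. By \eqref{eq:dec}, $\nabla_hy_h\to R$ in measure. This convergence holds in $L^2$ as well, because $\dist(\nabla_hy_h,SO(3))\to0$ in $L^2$.

By \eqref{eq:mu} and \eqref{eq:bound}, $\H^2(\partial V_h\cap\Omega)\le C$. So $\chi_{V_h}$ converges in $L^1$ to the characteristic function of a set of finite perimeter, and by Ambrosio's theorem $y_h$ converges in $L^1$ to some $y\in SBV^2(\Omega;\R^3)$ with $\partial_1y=Re_1$ and $|y|\le M$. For $k=2,3$ we have
$$|D_k\chi_{V_h}|(\Omega)+|D_ky_h|(\Omega)\le\int_\Omega|\partial_ky_h|\dd x+(1+2M)\int_{\partial V_h\cap\Omega}|\nu_k|\dd\H^2\le Ch\,.$$
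Both limits therefore depend on $x_1$ only, which defines $I$ and gives \eqref{eq:tau}. The values on $I$ follow from $y_h(x)=T_hx$ and $\nabla_hy_h=\Id$ on $V_h$.
\end{proof}

The next two lemmas refer to these limits. The first one shows that the errors $p_i^{5/4}$ do not affect the limiting strain.

\begin{lemma}[The limiting strain]\label{lem:strain}
We have $R\in SBV$ and $R'\in L^2$. For a.e.\ $t\in(0,L)$ there are $g\in\R^3$ and $\alpha\in W^{1,2}(S;\R^3)$ such that
\begin{equation}\label{eq:strain}
R(t)^TF(t,\cdot)=\big(R(t)^TR'(t)\hat x+g\,\big|\,\partial_2\alpha\,\big|\,\partial_3\alpha\big)\quad\text{a.e.\ in }S\,.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\phi\in C_c^\infty(S)$, an open interval $U\subset(0,L)$, and $\psi\in C_c^\infty(U)$ with $|\psi|\le1$. Let $\mathcal I_h$ be the set of indices $i$ for which $[(i-1)h,(i+1)h]$ meets the support of $\psi$. For small $h$ these intervals lie in a fixed compact set $K\subset U$, so
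\begin{equation}\label{eq:super}
\limsup_{h\to0}\sum_{i\in\mathcal I_h}\big(\eps_i+p_i^{5/4}\big)\le\limsup_{h\to0}\big(2\mu_h(K)\big)^{5/4}\le C\mu(U)^{5/4}\,.
\end{equation}
We apply Proposition~\ref{prop:rig}(ii) to $u_i$ and $\varphi_i(x):=(1-|x_1|)\psi(h(i+x_1))\phi(x')$. For small $h$, $\|\nabla\varphi_i\|_{L^\infty}\le C_\phi$ with a constant depending only on $\phi$. The hat functions $(1-|t/h-i|)_+$ form a partition of unity on the support of $\psi$. Summing over $i\in\mathcal I_h$ and changing variables, we find that
$$\int_\Omega\big(h^{-1}\nabla_hy_h\,e_1\,\psi\,\partial_k\phi-\nabla_hy_h\,e_k\,\psi'\phi\big)\dd x\quad(k=2,3)\,,\qquad\int_\Omega h^{-1}\nabla_hy_h\,(e_2\partial_3\phi-e_3\partial_2\phi)\,\psi\dd x$$
are bounded in norm by $C_\phi\mu(U)^{5/4}+o(1)$. Now insert $h^{-1}\nabla_hy_h=h^{-1}R_h+F_h+Z_h$. The terms with $h^{-1}R_h$ vanish upon integration over $S$. The terms with $Z_h$ are bounded by $C_\phi\mu(U)^{5/4}+o(1)$, due to \eqref{eq:FZ} and \eqref{eq:super}. We let $h\to0$ and take the supremum over $\psi$. It follows that each of the measures
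\begin{align*}
\lambda_k&:=\Big(\int_SFe_1\,\partial_k\phi\dd x'\Big)\L^1+\Big(\int_S\phi\dd x'\Big)DR\,e_k\qquad(k=2,3)\,,\\
\lambda_1&:=\Big(\int_S\big(Fe_2\,\partial_3\phi-Fe_3\,\partial_2\phi\big)\dd x'\Big)\L^1
\end{align*}
satisfies $|\lambda_j|(U)\le C_\phi\mu(U)^{5/4}$ for every open interval $U\subset(0,L)$.

Given $\delta>0$, remove finitely many points from $(0,L)$ so that each remaining interval has $\mu$-measure at most $\delta$. The union of these intervals has $|\lambda_j|$-measure at most $C_\phi\delta^{1/4}\mu((0,L))$. Since $\delta$ is arbitrary, $\lambda_j$ is concentrated on a countable set. Its absolutely continuous part and its Cantor part therefore vanish.

Choosing $\phi$ with $\int_S\phi\dd x'=1$, we see that $Re_2$ and $Re_3$ belong to $SBV$ and have approximate derivatives in $L^2$. The same is then true for $Re_1=Re_2\times Re_3$. Letting $\phi$ range over a countable subset of $C_c^\infty(S)$ which is dense in the $C^1$-norm, we get for a.e.\ $t$ that
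$$\partial_k(Fe_1)=R'(t)e_k\quad(k=2,3)\,,\qquad\partial_3(Fe_2)=\partial_2(Fe_3)$$
in the sense of distributions on $\{t\}\times S$. As $S$ is a square and $F(t,\cdot)\in L^2(S)$, this implies \eqref{eq:strain}.
\end{proof}

\begin{lemma}[The cost of singular points]\label{lem:points}
We have $\mu(\{t\})\ge1$ for $t\in\partial I\cap(0,L)$, and $\mu(\{t\})\ge2$ for $t\in(J_y\cup J_R)\setminus\partial I$.
\end{lemma}

\begin{proof}
Along a subsequence, almost every $s\in(0,L)$ has the following two properties: $\chi_{V_h}(s,\cdot)\to\chi_I(s)$ in $L^1(S)$, and $\H^2(\partial V_h\cap(\{s\}\times S))=0$ for all $h$. We take two such points $a<t<b$ close to $t$. Let $n_h(x')$ be the number of points of $\partial V_h$ on the fiber $[a,b]\times\{x'\}$. By the area formula and \eqref{eq:mu},
\begin{equation}\label{eq:count}
\limsup_{h\to0}\int_Sn_h\dd x'\le\limsup_{h\to0}\mu_h([a,b])\le\mu([a,b])\,.
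\end{equation}
If $t\in\partial I$, then exactly one of $a,b$ lies in $I$. For $x'$ outside a set of measure $o(1)$, the fiber has exactly one endpoint in $V_h$, so $n_h(x')\ge1$. Hence $\mu([a,b])\ge1$, and we let $a,b\to t$.

Since $y$ and $R$ are smooth on $I$, it remains to show that they do not jump at a point $t\notin\overline I$ with $\mu(\{t\})<2$. We may assume that $[a,b]\cap\overline I=\emptyset$ and $\mu([a,b])<2$.

\emph{Step 1: Many fibers are intact.} Consider the open set
$$\Gamma_h:=\big\{x'\in S\colon([a,b]\times\{x'\})\cap\overline{V_h}=\emptyset\big\}\,.$$
For $x'$ outside a set of measure $o(1)$, both endpoints of the fiber lie outside $\overline{V_h}$, and by Sard's theorem all its intersections with $\partial V_h$ are transversal. Locally, at least one side of $\partial V_h$ belongs to $V_h$. Thus, if such a fiber meets $\overline{V_h}$, it meets the open set $V_h$, and consequently $n_h(x')\ge2$. By \eqref{eq:count}, $2|S\setminus\Gamma_h|\le\mu([a,b])+o(1)$. So there is $\eta>0$ with $|\Gamma_h|\ge\eta$ for small $h$. In the rest of the proof, constants may depend on $\eta$.

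\emph{Step 2: Continuity of $y$.} We have $y_h\in W^{1,2}((a,b)\times\Gamma_h;\R^3)$. The averages of $y_h(s,\cdot)$ over $\Gamma_h$, as functions of $s$, are therefore bounded in $W^{1,2}(a,b)$. They converge to $y$ in $L^1(a,b)$, so $t\notin J_y$.

\emph{Step 3: Continuity of $R$.} Let $\bar R_i$ be the average of $\nabla_hy_h$ over $((i-1)h,ih)\times\Gamma_h$. We only consider indices with $[(i-1)h,(i+1)h]\subset(a,b)$. Then $\bar R_i$ and $\bar R_{i+1}$ are the averages of $\nabla u_i$ over $(-1,0)\times\Gamma_h$ and $(0,1)\times\Gamma_h$, and \eqref{eq:L1} gives
\begin{equation}\label{eq:avg}
|\bar R_i-R_i|+|\bar R_{i+1}-R_i|\le C\big(\eps_i^{1/2}+p_i^{5/4}\big)\,.
\end{equation}
On the other hand, $\delta_h:=\max_i|\bar R_{i+1}-\bar R_i|\to0$. This follows from Proposition~\ref{prop:fiber}, applied for each $h$ to the map $u_i$ with a maximizing index. Combining the two bounds, we get
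$$|\bar R_{i+1}-\bar R_i|\le C\eps_i^{1/2}+C\min\{\delta_h,p_i^{5/4}\}\le C\eps_i^{1/2}+C\delta_h^{1/5}p_i\,.$$
Let $\bar R_h$ be the step function equal to $\bar R_i$ on $((i-1)h,ih]$. By \eqref{eq:sums} and the Cauchy--Schwarz inequality, for $a<s<s'<b$ and small $h$,
$$|\bar R_h(s')-\bar R_h(s)|\le C(s'-s+h)^{1/2}+C\delta_h^{1/5}\,.$$
By \eqref{eq:avg} and \eqref{eq:sums}, $\bar R_h-R_h\to0$ in $L^1_{\rm loc}(a,b)$. Hence $R$ is H\"older continuous on $(a,b)$, and $t\notin J_R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cpt}]
Since $\mu$ is finite, Lemma~\ref{lem:points} shows that $J_R$ is finite. Together with Lemma~\ref{lem:strain} this gives $R\in P\text{-}W^{1,2}$. From $y\in SBV^2$ and $y'=Re_1$ we deduce $y\in P\text{-}W^{2,2}$. All other assertions are contained in Lemma~\ref{lem:limits}.
\end{proof}

\section{The $\Gamma$-liminf inequality}\label{sec:liminf}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}{\rm(i)}]
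We may assume that the lower limit is a finite limit, so that Section~\ref{sec:cpt} applies. The triple found there coincides with the given $(y,R,I)$, since \eqref{eq:tau} and the condition $R=\Id$ on $I$ determine it uniquely. We estimate the two terms on the left of \eqref{eq:bound} separately. By Lemma~\ref{lem:points},
\begin{equation}\label{eq:surf}
\liminf_{h\to0}\mu_h((0,L))\ge\mu((0,L))\ge\H^0\big(\partial I\cap(0,L)\big)+2\H^0\big((J_y\cup J_R)\setminus\partial I\big)\,.
\end{equation}

For the elastic term, set
$$\Theta_h:=\{|F_h|\le h^{-1/2}\}\cap\{|Z_h|\le1\}\,,\qquad G_h:=\chi_{\Theta_h}R_h^T(F_h+Z_h)\,.$$
By Lemma~\ref{lem:limits}, $|\Omega\setminus\Theta_h|\to0$ and $G_h\rightharpoonup G:=R^TF$ in $L^2$. Moreover, $h\|G_h\|_{L^\infty}\to0$. Frame indifference and \eqref{eq:dec} give $W(\nabla_hy_h)\ge W(\Id+hG_h)$, with equality on $\Theta_h$. By Taylor expansion and the convexity of $\Q_3$,
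\begin{equation}\label{eq:bulk}
\liminf_{h\to0}h^{-2}\int_\Omega W(\nabla_hy_h)\dd x\ge\liminf_{h\to0}\frac12\int_\Omega\Q_3(G_h)\dd x\ge\frac12\int_\Omega\Q_3(G)\dd x\,.
\end{equation}
Fix $t$ such that \eqref{eq:strain} holds, and let $\bar G$ be the average of $G(t,\cdot)$ over $S$. Since $\int_S\hat x\dd x'=0$, subtracting $\bar G$ removes $g$ from \eqref{eq:strain} and changes $\alpha$ by a linear function. Thus $G(t,\cdot)-\bar G$ is a competitor in \eqref{eq:Q2}, and
$$\int_S\Q_3(G)\dd x'=\int_S\Q_3(G-\bar G)\dd x'+\Q_3(\bar G)\ge\Q_2\big(R^TR'(t)\big)\,.$$
We integrate in $t$ and combine this with \eqref{eq:bound}, \eqref{eq:surf}, and \eqref{eq:bulk} to conclude.
\end{proof}

\section{The $\Gamma$-limsup inequality}\label{sec:limsup}

We first treat an unbroken piece of the rod, using the ansatz of \cite{MM}. The constraint $\|y_h\|_{L^\infty}\le M$ is handled by a dilation, as in \cite{FKZ}.

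\begin{lemma}\label{lem:rec}
Let $J=(a,b)\subset(0,L)$, $R\in W^{1,2}(J;SO(3))$, $y'=Re_1$, and $\|y\|_{L^\infty(J)}\le M$. Then there are $y_h^J\in W^{1,2}(J\times S;\R^3)$ with $\|y_h^J\|_{L^\infty}\le M$ such that $y_h^J\to y$ and $\nabla_hy_h^J\to R$ in $L^2$, and
$$\limsup_{h\to0}h^{-2}\int_{J\times S}W(\nabla_hy_h^J)\dd x\le\frac12\int_J\Q_2(R^TR')\dd t\,.$$
\end{lemma}

\begin{proof}
For $\sigma\in(0,1)$ let
$$R_\sigma(t):=R\big(\min\{a+(t-a)/\sigma,\,b\}\big)\,,\qquad y_\sigma(t):=\sigma y(a)+\int_a^tR_\sigma e_1\dd s\,.$$
The curve $y_\sigma$ traces out $\sigma y$ and then a segment of length $(1-\sigma)(b-a)$. Hence $\|y_\sigma\|_{L^\infty}\le\sigma M+(1-\sigma)L<M$. As $\sigma\to1$, we have $y_\sigma\to y$ uniformly and $R_\sigma\to R$ in $W^{1,2}$. Next, $R_\sigma$ can be approximated in $W^{1,2}$ by smooth rotation fields, by mollifying and projecting onto $SO(3)$. By a diagonal argument we may thus assume that $R\in C^\infty(\overline J;SO(3))$ and $\|y\|_{L^\infty}<M$.

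For $\alpha\in C^\infty(\overline{J\times S};\R^3)$ set $y_h^J:=y+hR\hat x+h^2R\alpha$. Then $\|y_h^J\|_{L^\infty}\le M$ for small $h$, and
$$R^T\nabla_hy_h^J=\Id+h\big(R^TR'\hat x\,\big|\,\partial_2\alpha\,\big|\,\partial_3\alpha\big)+O(h^2)$$
uniformly. Consequently,
$$\lim_{h\to0}h^{-2}\int_{J\times S}W(\nabla_hy_h^J)\dd x=\frac12\int_{J\times S}\Q_3\big(R^TR'\hat x\,\big|\,\partial_2\alpha\,\big|\,\partial_3\alpha\big)\dd x\,.$$
The problem \eqref{eq:Q2} is quadratic, so its minimizer can be chosen to depend linearly on $A$. By the density of smooth functions in $W^{1,2}(S;\R^3)$, we can choose $\alpha$ such that the right-hand side is arbitrarily close to $\frac12\int_J\Q_2(R^TR')\dd t$. Another diagonal argument ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}{\rm(ii)}]
Write $(J_y\cup J_R)\setminus\partial I=\{t_1,\dots,t_m\}$, and note that these points lie outside $\overline I$. Define
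$$V_h:=\Big(I\cup\bigcup_{j=1}^m(t_j-h,t_j+h)\Big)\times S\,.$$
Set $y_h(x):=T_hx$ on $V_h$. For each component $J$ of $(0,L)\setminus(\overline I\cup\{t_1,\dots,t_m\})$, set $y_h:=y_h^J$ on $(J\times S)\setminus V_h$, with $y_h^J$ from Lemma~\ref{lem:rec}. Since $M>L$, we have $(y_h,V_h)\in\hat{\mathcal A}_h$ for small $h$, and \eqref{eq:tau} holds by construction.

For small $h$, the set $\partial V_h\cap\Omega$ consists of $\H^0(\partial I\cap(0,L))+2m$ flat cross sections. Each of them contributes $1$ to the perimeter term of $\E^h$ and nothing to the curvature term, whatever the value of $\kappa_h$. Adding the elastic energies from Lemma~\ref{lem:rec}, we obtain $\limsup_{h\to0}\E^h(y_h,V_h)\le\E^0(y,R,I)$.
\end{proof}

\end{document}
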